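# Which Delaunay annuli survive a perturbation of the prescribed mean curvature?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider symmetric compact pieces of unduloids and nodoids of mean curvature 1, with both boundary circles fixed. Outside a discrete set of nodoid parameters, such a piece survives every small perturbation of the prescribed mean curvature if and only if it is not a *fold*, an explicit condition. For perturbations that are even in the vertical variable, there are no exceptions among unduloids or among nodoids of neck radius at most 1/2. In the degenerate cases we also find the sharp size of the solutions and, for generic perturbations, their exact number.

## 1. Introduction

For $a\in(-1,0)\cup(0,\infty)$ put $\gamma=a(1+a)$ and $\rho=1+2a$, so that $\rho^2=1+4\gamma$. Let
$$x''=(1+2\gamma)x-2x^3,\quad z'=x^2-\gamma,\qquad x(0)=1+a,\quad x'(0)=z(0)=0 .$$
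Then $X=(x\cos\theta,x\sin\theta,z)$ is an unduloid if $a<0$ and a nodoid if $a>0$. Its mean curvature $\mathfrak M$ with respect to the unit normal $N=X_t\wedge X_\theta/x^2$ is 1. Let $\Sigma_{a,T}$ be the piece $|t|\le T$. We study
$$\mathfrak M(X+\varphi N)=H(X+\varphi N)\ \text{ on }[-T,T]\times\mathbb S^1,\qquad \varphi(\pm T,\cdot)=0. \tag{P}$$

Fix $\alpha\in(0,1)$. We write $\|\varphi\|$ for the $C^{2,\alpha}$ norm, and $\|H-1\|$ for the $C^1$ norm on a ball containing $\Sigma_{a,T}$ in its interior.

Call $\Sigma_{a,T}$ **persistent** if, for every $\delta>0$, (P) has a solution with $\|\varphi\|<\delta$ whenever $\|H-1\|$ is small enough. We also use this notion within two symmetry classes. In the *even class*, $H$ is even in $z$ and $\varphi$ is even in $t$. In the *rotational class*, both are invariant under rotations about the axis.

### Previous results

To my knowledge, the best results on (P) are those of Caldiroli, Cora and Iacopetti [1], for families $H_\varepsilon$ with $H_0=1$.

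- They prove existence in the even class when the Jacobi operator has no even Dirichlet kernel. If $H_\varepsilon$ is even and depends only on $z$, only the rotational kernel matters [1, Theorem 1.2].
- When there is an even rotational kernel, they exclude $C^1$ branches of solutions under an integral condition [1, Theorem 1.3].
- For nodoids tangent to their boundary planes, with $a\le(\sqrt3-1)/2$, they prove existence in the even class. This needs a nondegenerate critical point of a Melnikov function, and the boundary circles are allowed to move [1, Theorem 1.4].

For *constant* mean curvature, Koiso, Palmer and Piccione [2] found symmetry-breaking bifurcations of nodoids with fixed boundary. Mazzeo and Pacard [3] found bifurcations of complete nodoids in angular modes $j\ge2$. Rossman [4] located the first of these numerically at $a=1/2$.

### New results

Put
$$S=-\frac{x'}x,\qquad C=x-\frac\gamma x,\qquad D=x+\frac\gamma x,\qquad g(t)=\int_0^tS^2 .$$
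For $a\ne-\frac12$, call $(a,T)$ a **fold** if
$$Sg=CD\quad\text{and}\quad \rho^2-CD\ne TS^3\qquad\text{at }t=T.$$
For the cylinder $a=-\frac12$, call it a fold if $\cos T=0$.

**Theorem A.** *There is a locally finite set $\mathcal E\subset(0,\infty)^2$ such that, for $(a,T)\notin\mathcal E$, the piece $\Sigma_{a,T}$ is persistent if and only if $(a,T)$ is not a fold. In that case (P) has a solution with $\|\varphi\|=O(\|H-1\|^{1/3})$.*

This decides persistence for every $T$, for all unduloids and all but countably many nodoids. No symmetry or Melnikov condition is imposed, and the boundary does not move.

**Theorem B.** *The same equivalence holds with no exceptional set:*

1. *in the even class for all $a\le\frac12$, with $\|\varphi\|=O(\|H-1\|^{1/5})$;*
2. *in the rotational class for all $a$, with $\|\varphi\|=O(\|H-1\|^{1/3})$.*

**Theorem C.** *In any case covered by Theorem A or B, suppose the Dirichlet kernel $\mathcal K$ of the Jacobi operator in the relevant class is nonzero. There is an integer $d\in\{2,3,5\}$, equal to 2 exactly at folds, with the following property. Let $H=1+\varepsilon\widetilde H$ belong to the class, with $\widetilde H\in C^1$ and $x^2\widetilde H(X)$ not orthogonal to $\mathcal K$ in $L^2(dt\,d\theta)$. Then, for small $\varepsilon\neq0$ and in a fixed neighbourhood of $\varphi=0$:*

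- *if $d=2$, (P) has exactly two solutions for one sign of $\varepsilon$ and none for the other;*
- *if $d$ is odd, (P) has exactly one solution, and it depends continuously on $\varepsilon$.*

*These solutions satisfy $\|\varphi\|\asymp|\varepsilon|^{1/d}$. The exponents in Theorems A and B cannot be increased.*

So solutions can exist where [1] excludes $C^1$ branches. I do not decide persistence at points of $\mathcal E$, except within the classes of Theorem B.

The proofs use the classical Lyapunov–Schmidt reduction. The work lies in showing that the reduced equation vanishes to finite order, and in finding that order.

## 2. Jacobi fields

The equations for $x$ and $z$ give
$$S'=CD,\quad C'=-SD,\quad D'=-SC,\quad S^2+C^2=1,\quad S^2+D^2=\rho^2,\quad 2z=S+t-g.$$
We have $N=-(C\cos\theta,C\sin\theta,S)$. The principal curvatures are $D/x$ along meridians and $C/x$ along parallels. The linearization of $2x^2\mathfrak M$ is
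$$\mathcal L=\partial_t^2+\partial_\theta^2+C^2+D^2 .$$

Let $w_j$ and $v_j$ be nonzero even and odd solutions of
$$u''+(C^2+D^2-j^2)u=0. \tag{2.1}$$
The Dirichlet kernel of $\mathcal L$ is spanned by the functions $u\cos j\theta$ and $u\sin j\theta$ with $u\in\{w_j,v_j\}$ and $u(T)=0$. Substitution gives the known fields (cf. [1, Section 2])
$$w_0=\partial_aX\cdot N=\frac{Sg-CD}{\rho},\qquad v_0=\frac S\rho,\qquad w_1=C,\qquad v_1=zC-xS .$$
For $\rho=0$ the first two are $-\cos t$ and $\sin t$.

On an unduloid $C>0$. By Sturm comparison, only $j=0$ contributes to the kernel.

On a nodoid write $(C,S)=(\cos\phi,\sin\phi)$, with $\phi(0)=0$ and $\phi'=D>0$. Since $D$ solves (2.1) with $j=\rho$, no $j\ge\rho$ contributes. For $j\ge2$, Hermite's solution of Lamé's equation [5, Chapter 23] reads
$$w_j=\sqrt{j^2-S^2}\,\cos\Theta_j,\qquad v_j=\sqrt{j^2-S^2}\,\frac{\sin\Theta_j}{c_j},\qquad \Theta_j=c_j\int_0^t\frac{dt}{j^2-S^2}, \tag{2.2}$$
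where $c_j^2=j^2(j^2-1)(\rho^2-j^2)$. To verify this, note that $y=j^2-S^2$ satisfies
$$2yy''-y'^2+4(C^2+D^2-j^2)y^2=4c_j^2 .$$

Thus the degenerate nodoid parameters form a locally finite family of **degeneracy curves**. Each is the analytic graph, over $\rho>\max(1,j)$, of one of the successive positive zeros of $w_j$ or $v_j$. On a curve with $j\ge2$, $\Theta_j(T)$ is constant, so
$$T\asymp(\rho^2-j^2)^{-1/2}\qquad(\rho\downarrow j). \tag{2.3}$$

For nodoids we also need
$$\nu(\gamma)=\int_0^{\pi/2}\frac{\cos^2\phi}{D}\,d\phi\Big/\int_0^{\pi/2}\frac{\sin^2\phi}{D}\,d\phi .$$
This function is increasing by Chebyshev's integral inequality, since $\cot^2\phi$ and $\partial_\gamma\log(1/D)=-2/D^2$ both decrease in $\phi$. Moreover,
$$\nu\le\frac{3+32\gamma}{5+32\gamma}<1. \tag{2.4}$$
Indeed, with $c=-\cos2\phi$ and $e=1/(1+8\gamma)$,
$$\frac{1-\nu}{1+\nu}=\frac{\int c(1-ec)^{-1/2}d\phi}{\int(1-ec)^{-1/2}d\phi}.$$
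Expand both integrals in powers of $e$. The $l$-th nonzero terms, $l\ge0$, have ratio $e(4l+1)/(4l+4)\ge e/4$. This gives (2.4).

## 3. The reduced equation

Put $h=H-1$, $J=(x-C\varphi)(x-D\varphi)$, and
$$\Phi(\varphi)=2J\,(\mathfrak M(X+\varphi N)-1).$$
Then (P) reads $\Phi(\varphi)=2J\,h(X+\varphi N)$. Up to sign, $\Phi$ is the $L^2(dt\,d\theta)$ gradient of area plus twice the swept volume, and $\Phi'(0)=\mathcal L$.

Since $\Phi$ is quasilinear, it is analytic near 0 from $W^{2,p}\cap W_0^{1,p}$ to $L^p$, where $p=2/(1-\alpha)$. By Schauder theory, small solutions satisfy $\|\varphi\|=O(\|\varphi\|_{W^{2,p}}+\|h\|)$. Everything below restricts to either symmetry class.

If $\mathcal K=0$, the implicit function theorem solves (P) with $\|\varphi\|=O(\|h\|)$.

Otherwise let $\mathsf P$ be the orthogonal projection onto $\mathcal K$. Solving the equation projected by $1-\mathsf P$ gives $\varphi=\xi+\psi(\xi,h)$, with $\xi\in\mathcal K$ and $\psi=O(|\xi|^2+\|h\|)$. What remains is an equation $B(\xi,h)=0$ in $\mathcal K$, where
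$$\begin{aligned}B(\xi,h)&=B(\xi,0)-\mathsf P(2x^2h(X))+O\big(\|h\|(|\xi|+\|h\|)\big),\\ \partial_\xi B(\xi,h)&=\partial_\xi B(\xi,0)+O(\|h\|).\end{aligned} \tag{3.1}$$

Call $\mathcal K$ **simple** if just one of the functions $w_j,v_j$ contributes to it. Its **order** $d\in\{2,3,\dots,\infty\}$ is the vanishing order of the analytic map $B(\cdot,0)$. If $j\ge1$, $O(2)$-equivariance makes $B(\xi,0)$ a function of $|\xi|^2$ times $\xi$. In that case $d$ is odd or infinite.

**Lemma 1.** *Let $\mathcal K$ be simple. If $d$ is odd, (P) has a solution of size $O(\|h\|^{1/d})$ for all small $h$. If $d$ is odd or $d=2$, the counts and sizes in Theorem C hold. If $d=2$, the piece is not persistent.*

*Proof.* For odd $d$, the leading term of $B(\xi,0)$ is $B_d(\xi)=c|\xi|^{d-1}\xi$ with $c\neq0$. By (3.1), $c^{-1}B(\xi,h)\cdot\xi>0$ on the sphere whose radius is a large multiple of $\|h\|^{1/d}$. Brouwer's theorem gives a zero inside.

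Now let $h=\varepsilon\widetilde H$ and $\zeta_0=\mathsf P(2x^2\widetilde H(X))\ne0$. All small zeros satisfy $|\xi|=O(|\varepsilon|^{1/d})$. By (3.1),
$$|\varepsilon|^{-1}B(|\varepsilon|^{1/d}\zeta,\varepsilon\widetilde H)\longrightarrow B_d(\zeta)\mp\zeta_0\quad\text{in }C^1_{\rm loc}\quad(\varepsilon\to0^\pm).$$
The zeros of the limit are nonzero and nondegenerate. There is one if $d$ is odd. If $d=2$ there are two or none, according to the sign. The counts, sizes and continuity follow.

Finally, such an $\widetilde H$ exists. The profile curve is analytic and not closed, so it has finitely many double points on $[-T,T]$. Take a bump function near a simple point of the surface where a given element of $\mathcal K$ is nonzero. Then average it over the symmetry group of the class. ∎

For $0\ne\xi\in\mathcal K$, the family $\varphi_s=s\xi+\psi(s\xi,0)$ satisfies $\Phi(\varphi_s)=O(s^d)$. Its Taylor coefficients are trigonometric polynomials in $\theta$ whose coefficients solve linear ODEs. They therefore extend past $t=\pm T$. In expansions we tacitly replace $\varphi_s$ by a sufficiently long Taylor polynomial, extended in this way.

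**Lemma 2.** *Let $\mathcal K=\mathbb Ru(t)$. Let $\tilde\varphi_s(t)=su+O(s^2)$ be a smooth family of exact solutions of $\Phi=0$. Suppose they are even if $u$ is even, and vanish at $-T$ if $u$ is odd. Then $d$ equals the vanishing order $d'$ of $s\mapsto\tilde\varphi_s(T)$.*

*Proof.* The function $\varphi_s$ is within $O(s^d)$ of the exact ODE solution with the same Cauchy data at $0$, respectively at $-T$. Hence $d'\ge d$.

Conversely, subtract from $\tilde\varphi_s$ an affine function of size $O(s^{d'})$ to obtain zero boundary values. The result satisfies $\Phi=O(s^{d'})$, so it lies within $O(s^{d'})$ of the graph of $\psi(\cdot,0)$. Hence $d\ge d'$. ∎

So $d$ is the order by which nearby Delaunay profiles miss the boundary point $(R,L)=(x(T),z(T))$. The miss may be measured along any transversal line.

## 4. Rotational kernels

**Proposition 3.** *If $\mathcal K=\mathbb Rv_0$, then $d=3$.*

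*Proof.* The piece consists of $k\ge1$ full periods, and its end tangents are vertical. The vertical period $\mathcal P(\gamma)$ of an unduloid or a nodoid is, respectively,
$$\frac12\int_0^{2\pi}\sqrt{1-\rho^2\sin^2\sigma}\,d\sigma\qquad\text{or}\qquad\frac12\int_0^{2\pi}\frac{\cos^2\sigma\,d\sigma}{\sqrt{\rho^2-\sin^2\sigma}}.$$
In both cases $d\mathcal P/d\gamma<0$, including at the cylinder.

Start a profile at $(R,-L)$ with its tangent rotated by an angle $s$. The first integral $\gamma=x^2-xC$ gives $|\gamma_s-\gamma|\asymp s^2$. After $k$ periods the profile reaches the point
$$\big(R,\ L+k(\mathcal P(\gamma_s)-\mathcal P(\gamma))\big),$$
again at angle $s$ to the vertical. It therefore misses $(R,L)$ horizontally by an amount $\asymp|s|^3$. ∎

**Proposition 4.** *If $\mathcal K=\mathbb Rw_0$, then $d=2$ at folds and $d=3$ otherwise.*

*Proof.* First let $\rho=0$. Define $t(a)$ by $z_a(t(a))=L$. Then $\frac d{da}x_a(t(a))=-w_0/C$. The function $w_0$ is even in $\rho$, and $dt/d\rho=-\sin T\ne0$ at $\rho=0$. So $w_0$ has a simple zero along this path, and $d=2$.

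Now let $\rho\ne0$. At $T$ we have $S\ne0$, and hence $CD=Sg\ne0$. Define $t(\gamma)$ by $x=R$, and let a dot denote $d/d\gamma$ along this path. Put
$$\chi=g-\frac{CD}S,\qquad Q=\frac{\rho^2-CD}{S^3}-t .$$

At fixed $t$ we have
$$2\gamma\,\partial_\gamma\log x=1-tS+w_0/\rho. \tag{4.1}$$
Indeed, both sides are even, solve $\mathcal Lu=(D-C)^2$, and equal $1-1/\rho$ at $0$. Consequently
$$2\gamma\dot t=\frac1S-t+\frac\chi{\rho^2},\qquad \dot z=-\frac\chi{\rho^2},\qquad \dot D=-\dot C=\frac1x,\qquad \dot S=\frac C{xS}. \tag{4.2}$$
Using $g=S+t-2z$ and $2\gamma/x=D-C$, we obtain
$$2\gamma\dot\chi=Q+\chi,\qquad\text{and}\qquad 2\gamma\dot Q=\frac{D-C}{S^3}\,(C+4D-3CST)\quad\text{when }\chi=Q=0 .$$
So $d=2$ exactly at folds. It remains to exclude $\chi=Q=C+4D-3CST=0$.

Suppose these three equations hold, and put $r=D/C$. The last two give
$$ST=\frac{1+4r}3,\quad S^2=\frac{3r(r-1)}{(3r-2)(r+1)},\quad C^2=\frac{4r-2}{(3r-2)(r+1)},\quad \rho^2=\frac{r(4r-3)}{3r-2}.$$
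Hence $0<r<\frac12$ or $r>1$. Since $C+D=2x$ and $Sg=CD$, the numbers $C,D,S$ are positive.

*Case $0<r\le\frac18$.* Here
$$\frac g{T\rho^2}=\frac{6(1-2r)}{(1+4r)(3-4r)(1+r)}\ge\frac{9/2}{(15/4)(9/8)}>1 .$$
This contradicts $S^2\le\rho^2$.

*Case $\frac18<r<\frac12$.* Here
$$T^2=\frac{(1+4r)^2}{27r}\Big(2+\frac{r(1-3r)}{1-r}\Big)\le\frac{18}{27}\cdot\frac{17}8<1.2^2 .$$
On the other hand, $S^2/D^2=3(1-r)/(r(2-4r))>8$. The argument of $D+iS$ starts at $0$ or $\pi$ and has derivative $C$, with $|C|\le1$. Thus $T\ge\arctan\sqrt8>1.2$, a contradiction.

*Case $r=1+\epsilon>1$.* The surface is a nodoid with $\gamma\le\epsilon/2$, and $\phi(T)\in(k\pi,k\pi+\frac\pi2)$ for some $k\ge0$. The time needed to reach $\phi=k\pi$ is at most $(1+\nu)g(T)$. The remaining time is at most $\tan\phi(T)/D(T)$. By (2.4),
$$ST\le\frac{16(1+4\epsilon)(1+\epsilon)(1+2\epsilon)}{(5+16\epsilon)(1+3\epsilon)(2+\epsilon)}+\frac{3\epsilon}{2+4\epsilon}\le\frac85+\frac\epsilon2+\frac{3\epsilon}{2+4\epsilon}<\frac{5+4\epsilon}3=ST .$$
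The second inequality holds coefficientwise after clearing denominators. The third is $2-16\epsilon+50\epsilon^2>0$. This is again a contradiction. ∎

Both alternatives occur. Take $k$ even and $0<\rho<1$, and follow the zero of $w_0$ between the $k$-th and $(k+1)$-th positive zeros of $S$. As $\rho\downarrow0$ we have $S\sim\rho$ and $CD=O(\rho^3)$, so $Q\to+\infty$. For $\rho=\frac12$ and $k\to\infty$ we have $S\to0^+$ and $CD\to\rho$, so $Q<0$. Hence $Q$ changes sign for each large even $k$.

## 5. Modes $j\ge2$

**Proposition 5.** *On a degeneracy curve $\Gamma$ with $j\ge2$ there is a nonzero analytic function such that, away from its zeros, every simple kernel has order 3.*

*Proof.* We show that the cubic coefficient has a pole on $\Gamma$.

Write $\Phi=\mathcal L+\Phi_2+\Phi_3+\cdots$ with symmetric multilinear $\Phi_l$, and let $\xi=u\cos j\theta$ be the kernel element along $\Gamma$. By symmetry, $\Phi_2(\xi,\xi)=f_0+f_{2j}\cos2j\theta$, with $f_0,f_{2j}$ even in $t$. For $l=0,2j$, let $y_l$ solve (2.1) in mode $l$, with right side $-f_l$ and zero Cauchy data at 0.

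At a simple kernel, $d=3$ exactly when
$$c_*=\langle\xi,\Phi_3(\xi,\xi,\xi)+2\Phi_2(\xi,\psi_2)\rangle\ne0,\qquad \psi_2=\sum_{l=0,2j}\Big(y_l-\frac{y_l(T)}{w_l(T)}w_l\Big)\cos l\theta .$$
The function $F=w_0(T)w_{2j}(T)c_*$ extends analytically to all of $\Gamma$.

The zeros of $w_0$ are unbounded and depend continuously on $\rho$, including at $\rho=j$. By (2.3), $\Gamma$ therefore contains points with $w_0(T)=0$ and $\rho$ arbitrarily close to $j$. Consider such a point. There $w_{2j}(T)\ne0$, because $\rho<2j$, and
$$F=-2y_0(T)w_{2j}(T)\,\kappa,\qquad \kappa=\langle\xi,\Phi_2(\xi,w_0)\rangle .$$
Since $\Phi$ is a gradient,
$$\kappa=\langle w_0,\Phi_2(\xi,\xi)\rangle=4\pi w_0'(T)y_0(T).$$
So it suffices to prove $\kappa\ne0$.

Write the Delaunay surface with parameter $a'$ as a normal graph $\tilde\varphi_{a'}=(a'-a)w_0+\cdots$. Let $\sigma(t,a')$ be its own conformal parameter at the point above $t$. Its Jacobi field $u_{a'}\cos j\theta$ gives the solution
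$$u_{a'}(\sigma)\cos j\theta\,/\,(N_{a'}\cdot N)$$
of the equation linearized at $\tilde\varphi_{a'}$. Differentiate that equation in $a'$ and pair it with $\xi$. Green's formula gives
$$\kappa=\pi u'(T)\,\frac d{da'}\Big|_{a'=a}u_{a'}(\sigma(T,a')).$$
By (2.2), we must show that $\Theta_j$ has nonzero derivative along $t=\sigma(T,a')$.

Since $w_0(T)=0$, the endpoint is stationary to first order, so (4.2) applies with $\chi=0$. We have $S^{-2}=1+g^2/D^2$ and $D^2\ge3$, hence $\dot t=O(T)$. Differentiating (4.1) in $t$ gives $\partial_\gamma S=O(1+t)$. Thus $I=\int_0^t(j^2-S^2)^{-1}dt$ satisfies $I\asymp T$ and $\dot I=O(T^2)$. Therefore
$$\frac{\dot\Theta_j}{\Theta_j}=\frac2{\rho^2-j^2}+O(T).$$
The first term is $\asymp T^2$ by (2.3). So $\kappa\ne0$ when $\rho$ is close to $j$. ∎

## 6. Mode one: the cubic term

Put $\Lambda_j=w_j'(T)/w_j(T)$ and
$$\beta=2\Lambda_0+\Lambda_2-2S(T).$$

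**Proposition 6.** *A simple kernel with $j=1$ has order 3 if and only if $\beta\ne0$.*

*Proof.* If $w_1(T)=0$, the surface is tangent to a horizontal plane along the circle $t=T$, and the kernel comes from horizontal translations. If $v_1(T)=0$, it is tangent there to a sphere centred at the origin, and the kernel comes from rotations about horizontal axes. Call this plane or sphere $\Pi$.

Take $\xi$ proportional to $u\cos\theta$, so that $\Phi(\varphi_s)=cs^3\xi+O(s^4)$. Apply to $X+\varphi_sN$ the rigid motion that cancels its first-order normal displacement. This motion preserves $\Pi$. The new surface is a normal graph $s^2\tilde u_2+s^3\tilde u_3+O(s^4)$, with
$$\mathcal L\tilde u_2=0,\qquad \mathcal L\tilde u_3=c\,\xi .$$

By $O(2)$-equivariance, the coefficient of $s^l$ contains only modes $\cos i\theta$ with $i\le l$ and $i\equiv l\pmod2$. The family is also invariant under reflection in the plane $z=0$ in the first case, and in the origin in the second. So even modes are even in $t$, and odd modes have the parity of $u$. By Green's formula, $c\ne0$ exactly when $\tilde u_3(T,\cdot)$ has a nonzero $\cos\theta$ coefficient.

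On $\Pi$, let $\ell$ be the signed distance from the original circle, increasing with $t$. The meridian curvature of the nodoid exceeds that of $\Pi$ by $2\gamma/R^2$ at the circle. Its arclength derivative there is $2\gamma S/R^3$, where $S=S(T)$. So the new surface has height
$$\frac\gamma{R^2}\Big(\ell^2+\frac S{3R}\ell^3\Big)+s^2u_2+s^3u_3+O(\ell^4+s^4)$$
over $\Pi$, with $u_i=\tilde u_i(1+O(\ell^2))$. After normalizing $s$, this height vanishes on the moved circle
$$\ell=s\cos\theta+\frac S{2R}s^2\sin^2\theta+O(s^3).$$

At order $s^2$ we get $u_2=-\gamma R^{-2}\cos^2\theta$ on $\ell=0$. Hence
$$\partial_\ell u_2=-\frac\gamma{2R^3}(\Lambda_0+\Lambda_2\cos2\theta)\qquad\text{on }\ell=0 .$$
At order $s^3$ we get
$$u_3+\cos\theta\,\partial_\ell u_2+\frac{\gamma S}{R^3}\Big(\cos\theta\sin^2\theta+\frac13\cos^3\theta\Big)=0 .$$
So the $\cos\theta$ coefficient of $u_3$ is $\gamma\beta/(4R^3)$. ∎

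**Lemma 7.** *The analytic function $w_0(T)w_2(T)\beta$ does not vanish identically on any degeneracy curve with $j=1$.*

*Proof.* First suppose $C(T)=0$, so that $\phi(T)=(k+\frac12)\pi$. Then $\Lambda_0=\rho^2/g$. For $\rho\le2\le j$, formula (2.2) gives
$$\Lambda_j=j\mu_j\tanh\eta_j,\qquad \mu_j=\sqrt{1-\frac{4\gamma}{j^2-1}},\qquad \eta_j=j\mu_j\int_0^T\frac{j^2-1}{j^2-S^2}\,dt\ \ge\ j\mu_jg. \tag{6.1}$$
As $\gamma\downarrow0$ we have $g\to\infty$ and $\gamma g\to0$. Hence $g\beta\ge2\rho^2-g(2-\Lambda_2)\to2$.

Next suppose $v_1(T)=0$, that is, $\tan\phi=z/x$. By a sign change and Sturm separation, $\phi(T)\in(k\pi,k\pi+\frac\pi2)$ for a fixed $k\ge1$. Let $\rho\to\infty$. Then $D\sim2x\sim\rho$ and $T=O(1/\rho)$. From $2z=S+\int_0^TC^2$ and $\tan\phi=z/x$ we get
$$S(T)=O(\rho^{-2}),\qquad \rho T\to k\pi,\qquad 2\rho z(T)\to k\pi/2 .$$
Thus $\rho\Lambda_1=-\rho Dz/x\to-k\pi/2$.

Also $w_j(t/\rho)/w_j(0)\to\cos t$, so $w_0(T)w_2(T)\ne0$ for large $\rho$. Integrating $(w_j'C-w_jC')'=(j^2-1)w_jC$ gives $\rho\Lambda_j\to(j^2-2)k\pi/2$. Hence $\rho\beta\to-k\pi\neq0$. ∎

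## 7. Mode one: the quintic term

This section is needed only for Theorem B(1) and the corresponding case of Theorem C.

**Proposition 8.** *Let $0<a\le\frac12$, $C(T)=0$ and $\beta=0$. Then the kernel in the even class has order 5.*

Since $\Lambda_0>0$ and $\Lambda_2\ge0$, we must have $S(T)=1$. So $\phi(T)=M\pi/2$ with $M\equiv1\pmod4$. Also $R^2=\gamma\le\frac34$. Put
$$m=\Lambda_0=\frac{\rho^2}g=1-\frac{\Lambda_2}2\in(0,1],\qquad n=1-\frac{\Lambda_3}3 .$$
A subscript $\gamma$ will denote differentiation along the curve $\phi(T)=M\pi/2$.

By Proposition 6, $d\ge5$. We first show that $d\ge7$ forces the vanishing of
$$\Psi=\frac{2(4-3m)\big(\gamma-(4-3m)n\big)}{m^2}-\frac{3\gamma\Lambda_{2,\gamma}}m-12+7m-\frac{8\gamma}{\rho^2}-\nu . \tag{7.1}$$
We then show that $\Psi\ne0$.

### 7.1. If $d\ge7$, then $\Psi=0$

Use the translated family from Proposition 6. Near the circle $t=T$, write it as a graph $z=L+\gamma V(y)$ over the horizontal point $Ry$, where $y=re^{i\theta}$. Then
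$$\operatorname{div}(\nabla V/W)=-2+O(s^7),\qquad W=\sqrt{1+\gamma|\nabla V|^2},\qquad V=0\ \text{ on }|y-s|=1 .$$
Put $p=V_r/W$. Let $b_l$ and $p_l$ be the coefficients of $\cos l\theta$ in $V$ and $p$ on $r=1$.

**Step 1: relations imposed by the rest of the surface.** We claim that, modulo $s^5$,
$$p_0=-mb_0+\alpha_1b_0^2+\tfrac14\alpha_2b_2^2,\qquad p_2=-\Lambda_2b_2+\alpha_2b_0b_2,\qquad p_3=-\Lambda_3b_3, \tag{7.2}$$
where
$$\alpha_1=\frac{m^2}4\Big(\nu+\frac{8\gamma}{\rho^2}-m\Big),\qquad \alpha_2=m\Big(\gamma\Lambda_{2,\gamma}+2-\frac{\Lambda_2^2}2\Big).$$

The relation for $p_3$ holds because the $s^3$ term is a Jacobi field.

For the other two, write nearby surfaces as graphs along a symmetric transversal field that is vertical near the boundary. The Dirichlet problem is nondegenerate among functions even in $t$ and $\pi$-periodic in $\theta$. It therefore defines an analytic map from the boundary values of $V$ to those of $p$. The $s^2$ and $s^4$ terms of our family solve this problem modulo $s^6$.

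By the first variation formula this map is a gradient, so $2\,\partial p_0/\partial b_2=\partial p_2/\partial b_0$. Rotation by $\pi/2$ shows that $p_0$ is even and $p_2$ is odd in $b_2$. The coefficient $b_4=O(s^4)$ does not affect $p_0$ or $p_2$ at this order. This gives the form of (7.2).

To find the constants, use the nodoid with parameter $\gamma(1+e)$. On it $p=(1+e)/r-r$, so $p_0=e$. Its top lies at $r=\sqrt{1+e}$, where $V_{rr}=-2$. Hence
$$b_0=L_\gamma e+\big(\tfrac12\gamma L_{\gamma\gamma}-\tfrac14\big)e^2+O(e^3).$$
We have $2L=1+\int C^2D^{-1}d\phi$ and $g=\int S^2D^{-1}d\phi$, and
$$\frac d{d\phi}\frac{SC}D=\frac{\rho^2C^2}{D^3}-\frac{S^2}D=\frac{C^2}D-\frac{4\gamma S^2}{D^3}.$$
Integrating these identities gives
$$L_\gamma=-g/\rho^2,\qquad g_\gamma=-\nu g/(2\gamma). \tag{7.3}$$
Inverting the series for $b_0$ now yields $\alpha_1$.

On the same nodoid, the mode-two linearized equation is $(ru_r/W^3)_r=4u/(rW)$. So $\Lambda=-ru_r/(W^3u)$ satisfies
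$$r\Lambda_r=W^3\Lambda^2-4/W .$$
At $r=\sqrt{1+e}$, $\Lambda$ equals $\Lambda_2$ evaluated at the parameter $\gamma(1+e)$. Therefore
$$\Lambda|_{r=1}=\Lambda_2+e\big(\gamma\Lambda_{2,\gamma}+2-\Lambda_2^2/2\big)+O(e^2).$$
Since $e=-mb_0+O(b_0^2)$, this yields $\alpha_2$.

**Step 2: passing to the shifted circle.** In the strip $|r-1|\le2|s|$ we have $p=-2(r-1)+O(s^2)$ and $V_\theta=O(s^2)$. Hence
$$V_r=p-4\gamma(r-1)^3+O(s^4),\qquad (rp)_r+V_{\theta\theta}/r=-2r+O(s^4).$$
These estimates also hold after differentiation in $\theta$.

Let $\widetilde V$ solve $\Delta\widetilde V=-2$, with Cauchy data on $r=1$ given by the fourth-order Taylor polynomials in $s$ of $(V,p)$. These data are trigonometric polynomials. Each integration in $r$ gains a factor $s$, so repeated integration gives
$$V=\widetilde V-\gamma(r-1)^4+O(s^5),\qquad p=\widetilde V_r+O(s^5),\qquad V_\theta/W=\widetilde V_\theta+O(s^4).$$

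Put $Y=y-s$. On the circle $Y=e^{i\vartheta}$ define
$$q=W^{-1}\partial_{|Y|}V=\sum_lq_l\cos l\vartheta .$$
Here $q_l$ has the parity of $l$ as a function of $s$. Moreover $q_l=O(s^l)$, $q_0=O(s^2)$ and $q_1=-2s+O(s^3)$.

The normal to this circle has angular component $O(s)$. So, modulo $s^5$, the Cauchy data of $\widetilde V$ on it are $\gamma s^4\cos^4\vartheta$ and $q$. Hence, modulo $s^5$,
$$\begin{aligned}\widetilde V={}&\frac{1-|Y|^2}2+(1+q_0)\log|Y|+\sum_{l=1}^4\frac{q_l}{2l}\operatorname{Re}(Y^l-Y^{-l})\\&+\gamma s^4\operatorname{Re}\Big(\frac38+\frac{Y^2+Y^{-2}}4+\frac{Y^4+Y^{-4}}{16}\Big).\end{aligned}$$
Expand this in $y$. With $\sigma=-\frac12s(s+q_1)=\frac12s^2+O(s^4)$, we find, modulo $s^5$,
$$\begin{aligned}
b_0&=\sigma+\tfrac14s^2q_2+\tfrac38\gamma s^4,& p_0&=q_0,\\
b_2&=\sigma-\tfrac12s^2q_0-\tfrac12sq_3+\tfrac12\gamma s^4,\quad& p_2+2b_2&=q_2-2sq_3+\gamma s^4,\\
b_3&=\tfrac23s^3-\tfrac12sq_2,& p_3+3b_3&=q_3 .
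\end{aligned}$$

Insert these in (7.2). The leading terms are
$$q_0=-\tfrac12ms^2+O(s^4),\qquad q_2=ms^2+O(s^4),\qquad q_3=\hat q\,s^3+O(s^5),$$
where $\hat q=\frac12n(4-3m)$. Then $b_2-b_0=(\gamma/8-\hat q/2)s^4+O(s^6)$, and
$$2q_0+q_2=\Big((2-m)\hat q-\gamma+\frac{m\gamma}4+\frac{\alpha_1}2+\frac{3\alpha_2}8\Big)s^4+O(s^6).$$

**Step 3: balancing.** We use the flux argument of [6]. Integrate the identity $\Delta_\Sigma(\text{position})=2\mathfrak M\cdot(\text{unit normal})$ over the half $t\ge0$ of the perturbed surface, and take the first horizontal component.

Both boundary curves lie in horizontal planes, so that component of the normal integrates to zero. Along $t=0$ the conormal is vertical. Therefore
$$\int_0^{2\pi}\sqrt{1-\gamma q^2}\,\cos\vartheta\,d\vartheta=O(s^7).$$
Expanding the square root gives
$$q_1(2q_0+q_2)+q_2q_3+\frac\gamma4q_1^3(3q_0+2q_2)=O(s^6).$$
The coefficient of $s^5$ on the left is
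$$\tfrac12(4-3m)\big(\gamma-(4-3m)n\big)-\alpha_1-\tfrac34\alpha_2=\tfrac14m^2\Psi .$$
So $\Psi=0$.

### 7.2. The number $\Psi$ is not zero

Put $\mu=\mu_2$, $\eta=\eta_2$, $m_0=1-\mu$ and $n_0=1-\mu_3$. By (6.1),
$$0\le m-m_0\le2e^{-2\eta},\qquad 0\le n-n_0\le2e^{-2\eta_3},\qquad \gamma=\tfrac34m_0(2-m_0)=2n_0(2-n_0).$$

**The range $\frac12\le\gamma\le\frac34$.** Here $m>0.42$ and $g\ge3$. Since $\eta/\mu$ decreases with $\gamma$,
$$-\Lambda_{2,\gamma}\ge\frac4{3\mu}\big(\tanh\eta+\eta\operatorname{sech}^2\eta\big),$$
read as a limit if $\mu=0$.

If $\eta\ge\frac54$, then $\eta\tanh\eta\ge1$, and the right side is at least $4/(3(1-m))\ge16m/3$. If $\eta<\frac54$, then $\tanh\eta\ge\frac23\eta\ge4\mu$, and the right side is at least $16/3$. In both cases $-3\gamma\Lambda_{2,\gamma}/m\ge16\gamma$.

Next, $0.1339<n_0<0.21$ and $\eta_3>7$. Hence
$$\gamma-(4-3m)n\ge n_0(3m-2n_0)-8e^{-14}\ge0.4m-0.036 .$$
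For $0.42\le m\le1$, the first term of (7.1) is therefore at least
$$\frac{3.416}m-\frac{0.288}{m^2}-2.4\ \ge\ \frac{2.4}m-1.7 .$$
Since $16\gamma-8\gamma/\rho^2\ge20/3$ and $\nu<1$,
$$\Psi>\frac{2.4}m+7m-1.7-\frac{19}3\ge2\sqrt{16.8}-1.7-\frac{19}3>0 .$$

**Two intervals are excluded because $M\equiv1\pmod 4$.** Now let $\gamma\le\frac12$. Then $\mu\rho^2=\mu(4-3\mu^2)\in[1,\frac{16}9]$. So $\eta,\eta_3\ge2/m$, and $m\le1-\mu\tanh2<0.45$.

Let $\mathbf K,\mathbf E$ be the complete elliptic integrals of modulus $1/\rho$. Then
$$g=M\rho(\mathbf K-\mathbf E),\qquad 1+\nu=\frac{\mathbf K}{\rho^2(\mathbf K-\mathbf E)} .$$
Put $M_0(\gamma)=\rho/\big(m_0(\mathbf K-\mathbf E)\big)$. Then $M/M_0=m_0/m\in(0.999,1]$. The function $M_0$ is decreasing, because (7.3) gives
$$\gamma\,\frac{d\log M_0}{d\gamma}=\frac{4\gamma}{\rho^2}-\frac{1+\mu}{2\mu}+\frac\nu2<1-\frac1{\rho^2}-\frac1{2\mu}\le1-\sqrt{\frac2{\mu\rho^2}}<0 .$$

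The arithmetic–geometric mean gives the following values, each correct to one unit in the last digit.

| $\gamma$ | $\mathbf K$ | $\mathbf K-\mathbf E$ | $M_0$ |
|---|---|---|---|
| 0.03 | 2.5457 | 1.4351 | 36.50 |
| 0.035 | 2.4818 | 1.3589 | 33.28 |
| 0.2 | 1.9042 | 0.5821 | 16.04 |
| 0.5 | 1.7339 | 0.3036 | 13.50 |

On $[0.03,0.035]$ we would have $33<M<37$. On $[0.2,0.5]$ we would have $13<M<17$. Both are impossible. The table also gives $\nu(0.03)<0.585$ and $\nu(0.035)>0.601$.

**The remaining values $\gamma<0.2$.** Now $m<0.18$ and $|\gamma\eta_\gamma|\le\eta$. In (7.1), replace $\Lambda_{2,\gamma}$, $n$ and $m$ successively by $-4/(3\mu)$, $n_0$ and $m_0$. Since $\eta,\eta_3\ge2/m$, each replacement changes $\Psi$ by at most $100m^{-2}e^{-4/m}<10^{-6}$.

With $\lambda=n_0/m_0$, the result is $G-8\gamma/\rho^2-\nu$, where
$$G=2(4-3m_0)\lambda(3-2\lambda)-6+10m_0+\frac{3m_0^2}{1-m_0}.$$
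Here $m_0<0.144$, $n_0<0.052$ and $0.348\le\lambda\le\frac38$. So
$$\delta:=\frac38-\lambda=\frac{3m_0(1-\lambda)}{8(2-n_0)}\in[0.117m_0,\ 0.126m_0].$$
Since $\lambda(3-2\lambda)=\frac{27}{32}-\frac32\delta-2\delta^2$, it follows that
$$\tfrac34+2\gamma\le\tfrac34+3m_0\le G\le\tfrac34+3.54m_0+4.6m_0^2 .$$

If $\gamma\le0.03$, the lower bound gives $G-8\gamma/\rho^2>0.595$, while $\nu<0.585$. Thus $\Psi>0$.

If $0.035\le\gamma\le0.2$, consider the upper bound minus $8\gamma/\rho^2$. It is convex in $\gamma$, and is below $0.591$ at both endpoints. Since $\nu>0.601$, we get $\Psi<0$.

This proves Proposition 8. ∎

## 8. Proofs of the theorems

**Theorem A.** We first check that no two degeneracy curves share an arc. Curves with the same $j$ are disjoint. If $j\ge2$ and $j'<j$, a curve of mode $j$ escapes to infinity as $\rho\downarrow j$, whereas a curve of mode $j'$ does not. A curve of mode 1 is not a $w_0$-curve, by Lemma 7. It misses the $v_0$-curves, because $S(T)=0$ gives $|w_1(T)|=1$ and $|v_1(T)|=z(T)>0$.

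By analyticity, the intersection points of distinct curves form a locally finite set. Let $\mathcal E$ consist of these points and the zeros of the analytic functions in Proposition 5 and Lemma 7. A compact subset of $(0,\infty)^2$ meets only finitely many curves, each over a compact range of $\rho$. Hence $\mathcal E$ is locally finite.

Outside $\mathcal E$, and for every unduloid, the kernel is zero or simple. By Propositions 3–6, a nonzero kernel has order 2 at folds and order 3 elsewhere. Lemma 1 completes the proof.

**Theorem B.** In the even class with $a\le\frac12$, only $w_0$ and $w_1$ can contribute. They never do so together, since $C=0$ gives $w_0=Sg/\rho\ne0$. Propositions 4, 6 and 8 give order 2 at folds, and order 3 or 5 elsewhere.

In the rotational class the kernel is $0$, $\mathbb Rw_0$ or $\mathbb Rv_0$, and Propositions 3 and 4 apply. In both classes we conclude by Lemma 1.

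**Theorem C.** The counts and sizes follow from Lemma 1. Order 3 occurs by Proposition 3.

Order 5 also occurs. On the curve $\phi(T)=(k+\frac12)\pi$ with $k$ even, $\beta>0$ for small $a$, by the proof of Lemma 7. At $a=\frac12$ we have $\beta=8/g-2$, which is negative for large $k$. So $\beta$ vanishes for some $a\in(0,\frac12)$, and Proposition 8 applies. Hence the exponents $1/3$ and $1/5$ are sharp. ∎
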